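\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Isharp}{I^{\sharp}}
\newcommand{\Inat}{I^{\natural}}
\newcommand{\znat}{z^{\natural}}
\newcommand{\Conc}{\mathrm{Conc}}
\newcommand{\csum}{\mathbin{\#}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}

\title{Tubes and the instanton concordance invariants of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kronheimer and Mrowka used instanton homology with local coefficients
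to attach fractional ideals to a knot. From these they obtained
concordance homomorphisms which constrain the genus and the double
points of immersed surfaces. We give a shorter proof of their theorem,
treating orientable and non-orientable surfaces together. Surfaces are
compared by adding tubes rather than by homotopy. The gluing formula
for finger moves is then not needed, and we recover it as a
consequence.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{The concordance invariants}

Let $\cR=\F_2[T_0^{\pm1},T_1^{\pm1},T_2^{\pm1},T_3^{\pm1}]$. To a knot
$K\subset S^3$ and a ring homomorphism $\sigma:\cR\to\cS$, Kronheimer
and Mrowka \cite{KM-BN} associate an $\cS$-module
$\Isharp(K;\Gamma_\sigma)$ and, when $\sigma(T_0)=\sigma(T_1)$, a
reduced version $\Inat(K;\Gamma_\sigma)$. We write $I(K)$ for either of
these. Two elements of $\cR$ govern the maps induced by surfaces:
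\[
\begin{aligned}
 P&=T_1T_2T_3+T_1T_2^{-1}T_3^{-1}+T_1^{-1}T_2T_3^{-1}
      +T_1^{-1}T_2^{-1}T_3,\\
 L&=P+T_0^2+T_0^{-2}.
\end{aligned}
\]
We use the same letters for their images in $\cS$. As in \cite{KM}, we
assume that $\cS$ is an integral domain in which both are non-zero.

A \emph{knot cobordism} will mean a connected surface $S$ in
$[0,1]\times S^3$ which joins two oriented knots and is smoothly
immersed with transverse double points. It is to be oriented compatibly
with its ends, except that when $\sigma(T_0)=1$ we also admit
non-orientable surfaces. Put $\gamma(S)=-\chi(S)/2$, which is the genus
if $S$ is oriented. Let $\delta(S)$ count the double points, let
$\delta_+(S)$ count the positive ones in the oriented case, and let
$\nu(S)$ be the normal Euler number relative to the zero framings.
Define the \emph{weight} of $S$ by
\[
 w(S)=\begin{cases}
   P^{\gamma(S)}L^{\delta_+(S)}, & \text{$S$ oriented},\\
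   P^{\eta(S)}, & \text{$S$ non-orientable},
 \end{cases}
 \qquad\text{where }\ \eta=\gamma+\frac{\delta}{2}-\frac{\nu}{4}.
\]
The exponent $\eta$ is an integer, by Whitney's congruence
$\nu\equiv2\chi\pmod 4$ for closed embedded surfaces (see
\cite{Massey}), applied after smoothing the double points and capping
the ends. An oriented surface has $\eta=\gamma+\delta_+$. So when
$\sigma(T_0)=1$, and hence $L=P$, we have $w=P^\eta$ in both cases.
Weights multiply under composition.

Choose an oriented knot cobordism $S$ from the unknot $U$ to $K$. The
ideal of $K$ is defined in \cite{KM} by
\begin{equation}\label{eq:z}
  z(K)=w(S)\cdot\bigl\{\,a/b\in\Frac(\cS)\bigm|
            a\,\im I(S)\subset b\,I(K)\,\bigr\},
\end{equation}
where $a$ and $b$ may have common factors. It is denoted $z^\sharp(K)$
or $\znat(K)$ according to the version of $I$. The main results of that
paper can be collected as follows.

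\begin{theorem}[Kronheimer--Mrowka \cite{KM}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] In either version, $z(K)$ is a non-zero fractional
  ideal, independent of the surface used in \eqref{eq:z}. Every knot
  cobordism $S$ from $K_0$ to $K_1$ satisfies
  \[
        w(S)\,z(K_0)\subset z(K_1).
  \]
  In particular $z$ is a concordance invariant, and $w(S)\in z(K_1)$
  if $K_0=U$.
\item[\textup{(ii)}] Suppose that $\sigma(T_0)=\sigma(T_1)$ and that
  $\cS$ is a valuation ring, with valuation $\ord$ and value group $G$.
  Then $\znat(K)$ is principal, and $f_\sigma(K)=\ord\znat(K)$ defines
  a homomorphism from the concordance group $\Conc$ to $G$. For $S$ as
  above,
  \[
   f_\sigma(K_1)-f_\sigma(K_0)\le
   \begin{cases}
     \gamma(S)\ord P+\delta_+(S)\ord L, & \text{$S$ oriented},\\
     \eta(S)\ord P, & \text{$S$ non-orientable}.
   \end{cases}
  \]
\end{enumerate}
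\end{theorem}

The theorem applies to a surface in $B^4$ once we puncture it.
Particular choices of $\sigma$ give homomorphisms $f_r:\Conc\to\R$, for
$0\le r\le1$, such that
\[
      f_r(K)\le\gamma(S)+r\,\delta_+(S)
\]
whenever $K$ bounds a connected, oriented, immersed surface $S$ in the
ball. Another choice gives a homomorphism $f_*$ which bounds the number
of positive double points of a disk. We recall these choices in
Section~\ref{sec:ideals}.

\subsection*{Tubes in place of homotopies}

This note gives a simpler proof of Theorem~\ref{thm:main}. The argument
of \cite{KM} compares two surfaces by stabilizing them and breaking a
generic homotopy into twist moves and finger moves. A second list of
moves deals with the non-orientable case. The effect of a finger move
on $I(S)$ is supplied by a gluing theorem for instantons
\cite[Section~4.4]{KM-BN}, which goes back to \cite{Obstruction}.

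We use neither the decomposition of homotopies nor that gluing theorem.
The reason we can do without them is that \emph{adding one tube turns
any double point into a twist} (Figure~\ref{fig:curl}). Further tubes,
read off from a spanning $3$-manifold, unknot the embedded surface that
remains. A tube multiplies the cobordism map by $P$, and it follows that
a cobordism from the unknot to itself acts by its weight. A Seifert
surface then identifies $I(K)$ with $I(U)$ over $\Frac(\cS)$, in such a
way that \emph{every} knot cobordism acts by its weight. Part (i) can be
read off from this one statement, for both versions of $I$ and for
orientable and non-orientable surfaces alike.

The gauge theory that remains is listed in Section~\ref{sec:review}. It
consists of functoriality, the product formulae for split unions and
connected sums, and the values of four standard surfaces. All of it
comes from \cite{KM-BN}, and all of it is used in \cite{KM} too. No
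result of \cite{KM} is assumed.

\begin{remarks}
Unknotting by tubes is due to Hosokawa and Kawauchi \cite{HK}. Kamada
extended it to non-orientable surfaces \cite{Kamada1} and to immersed
ones \cite{Kamada2}; see also \cite{BS}. Our Lemmas~\ref{lem:curl} and
\ref{lem:solid} are versions of these facts, proved here in the form we
need. The closest model for the argument is Tanaka's evaluation of
closed embedded surfaces in Bar-Natan's theory \cite{Tanaka}; compare
\cite{Rasmussen}. Composing a cobordism with its reverse to produce
tubes is a device used by Juh\'asz, Miller and Zemke \cite{JMZ}, and by
Gong and Marengon \cite{GM} for $\Isharp$, in the study of torsion.

Two ideas are retained from \cite{KM}: the neck-cutting relation
\eqref{eq:neck}, and the deduction of additivity from the connected sum
formula. The invariants have also been recovered from equivariant
singular instanton theory \cite{DS,DISST}. That approach yields more,
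including calculations, but needs considerably more machinery.
\end{remarks}

\section{Review of the cobordism maps}\label{sec:review}

\subsection*{Conventions}

Fix a ball $B\subset S^3$ which meets $U$ in an unknotted arc. It will
contain the auxiliary theta graph used to define $\Isharp$, or the base
point and bigon used to define $\Inat$. We take all knots to agree with
$U$ in $B$, and all knot cobordisms to agree with $[0,1]\times U$ in
$[0,1]\times B$. This loses no generality: on a given cobordism, choose
an arc joining the ends along which their orientations agree, and
straighten a neighborhood of it. All our modifications will take place
in the $4$-ball
\[
        W=[0,1]\times(S^3\setminus\operatorname{int}B).
\]
The surface $S\cap W$ is connected, has one boundary circle, and is
orientable exactly when $S$ is. We write $\bar S$ for the reverse of
$S$, obtained by reflecting $[0,1]$. Link components carry their zero
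framings.

The construction of \cite{KM-BN} assigns a map $I(S)_\omega$ to any
immersed cobordism of links $S$, together with a surface $\omega$ that
represents the Stiefel--Whitney class of the bundle. If
$\sigma(T_0)=1$, then $\omega$ may have boundary on $S$. These maps are
functorial and invariant under isotopy. In $[0,1]\times S^3$ they depend
on $\omega$ only through the class of $\partial\omega$ in
$H_1(S;\Z/2)$, where $S$ is regarded as an abstract surface. For an
oriented knot cobordism we take $\omega$ empty. For a non-orientable one
we take $\omega\subset W$ with $\partial\omega$ dual to $w_1(S\cap W)$.
These choices respect composition, and we denote the resulting map by
$I(S)$.

There are also maps $I(S,p)_\omega$ for a surface with a \emph{dot},
that is, a point $p$ with a local orientation of $S$. By isotopy
invariance, a dot can be slid along any arc in $S$ which avoids $\omega$
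and the double points.

\subsection*{The formulae that we use}

\begin{enumerate}
\item[(A)] \emph{The unknot.} The module $A=I(U)$ is free, of rank $2$
  for $\Isharp$ and of rank $1$ for $\Inat$.

\item[(B)] \emph{Unlinks} \cite[Sections~5.2--5.4]{KM-BN}. Let $J$ be
  an unlink in a ball disjoint from $K$. Then $\Isharp(J)$ is free, and
  excision gives an isomorphism
  $I(K\sqcup J)\cong I(K)\otimes\Isharp(J)$ which is natural for split
  cobordisms with dots. Let $D$ be the standard pair of disks and $C$
  the standard annulus bounded by the $2$-component unlink $U_2$, viewed
  as cobordisms from the empty link. The formula for the coproduct of
  the unit reads
  \[
       \Isharp(C)=\Isharp(D,p)+\Isharp(D,q)+P\,\Isharp(D).
  \]
  Here $p$ and $q$ lie one on each disk, and the disks are oriented so
  that $\partial D=\partial C$ for an orientation of $C$.

\item[(C)] \emph{Twists and a projective plane}
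  \cite[Section~4.4 and Lemma~4.2]{KM-BN}. A \emph{twist move} inserts
  into a surface the following movie: make a Reidemeister~I curl, change
  its crossing, and remove the curl. It multiplies $I(S)$ by $L$ if the
  new double point is positive, and leaves $I(S)$ unchanged if it is
  negative. If $\sigma(T_0)=1$, then $I(S\csum R_+)=I(S)$, where
  $R_+\subset S^4$ is the standard projective plane with normal Euler
  number $+2$.

\item[(D)] \emph{Connected sums} (the K\"unneth theorem for reduced
  homology in \cite{KM-BN}). The group $\Inat(K)$ is the homology of a
  free differential module $C^\natural(K)$ of finite rank, and there is
  a chain-homotopy equivalence
  \[
     C^\natural(K_1)\otimes C^\natural(K_2)\simeq
     C^\natural(K_1\csum K_2).
  \]
  The resulting map
  $\Inat(K_1)\otimes\Inat(K_2)\to\Inat(K_1\csum K_2)$ is natural for
  cobordisms summed along their base arcs.
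\end{enumerate}

As in \cite{KM}, we use (B) and (C) for both versions of $I$. In the
reduced version, the three edges at a vertex of the bigon play the part
of the edges of the theta graph. Indeed, $U$ with a bigon added is a
theta graph, so the isomorphism in (B) is then the connected sum formula
for $K\csum(U\sqcup J)$.

\section{Cobordism maps modulo torsion}

\subsection*{Adding a tube}

To \emph{add a tube} to $S$, take an embedded $[0,1]\times D^2$ which
meets $S$ in its two end disks, and replace those disks by
$[0,1]\times\partial D^2$. For example, if we insert a band move into a
movie and later undo it, we have added a tube: the solid tube is the
product of the band with an interval of time.

Let $S'$ be obtained from $S$ by adding a tube disjoint from $\omega$.
Let $p$ and $q$ be the centers of the end disks, with local orientations
that extend over the tube. A $4$-ball around the solid tube meets $S$
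and $S'$ in the surfaces $D$ and $C$ of (B). Drag this ball to the
incoming end $K_0$, along an arc which misses $S$ and $\omega$. Then $S$
and $S'$ begin with the split unions of $[0,1]\times K_0$ with $D$ and
with $C$ respectively, and they agree thereafter. So (B) gives
\begin{equation}\label{eq:neck}
    I(S')_\omega=I(S,p)_\omega+I(S,q)_\omega+P\,I(S)_\omega .
\end{equation}
This much does not require $S$ to be connected.

\begin{lemma}\label{lem:tube}
If $S$ and $S'$ are knot cobordisms, and $S'$ is obtained from $S$ by
adding a tube, then $I(S')=P\,I(S)$.
\end{lemma}

\begin{proof}
If $S$ is orientable and $S'$ is not, then $\sigma(T_0)=1$, and by (C)
we may replace both by their sums with $R_+$. So we can assume that $S'$
is orientable or that $S$ is not. There is then an arc in $S\cap W$
which carries the local orientation at $p$ to the one at $q$. In the
first case any arc will do, and in the second we can divert the arc
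around an orientation-reversing loop if necessary.

Choose $\omega$ for $S$ so that its boundary misses a disk containing
this arc. By general position, we can arrange that all of $\omega$
misses the arc and the tube. The orientation of the disk extends over
the tube, so the same $\omega$ serves for $S'$. Sliding the dot along
the arc shows that the first two terms on the right of \eqref{eq:neck}
are equal, and they cancel in characteristic $2$.
\end{proof}

We now have four moves, whose effects are as follows.
\[
\begin{array}{l|ccc|c}
  & \Delta\gamma & \Delta\delta & \Delta\nu & \text{factor in } I(S)\\
 \hline
 \text{tube}            & 1   & 0 & 0  & P\\
 \text{positive twist}  & 0   & 1 & -2 & L\\
 \text{negative twist}  & 0   & 1 & 2  & 1\\
 \text{sum with $R_+$}  & 1/2 & 0 & 2  & 1
\end{array}
\]
Comparing with the definition of the weight, we see that \emph{each move
multiplies $I(S)$ and $w(S)$ by the same non-zero factor}.

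\subsection*{Simplifying a surface by tubes}

The next two lemmas are purely topological.

\begin{lemma}\label{lem:curl}
Let $S$ be a knot cobordism with at least one double point. After adding
a suitable tube to $S$, we obtain the result of a twist move on a knot
cobordism $S'$ with $\delta(S')=\delta(S)-1$. If $S$ is oriented, so are
the other two surfaces.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=0.8,
    over/.style={preaction={draw=white,line width=6pt}}]
  \draw (1,-1)--(-1,1);
  \draw[over] (-1,-1)--(1,1);
  \draw[dashed,thin] (-0.6,-0.6)--(-0.6,0.6);
  \draw[->,thin] (1.5,0)--(2.9,0) node[midway,above]{\scriptsize band};
  \begin{scope}[xshift=4.4cm]
    \draw (-1,-1)..controls(-0.8,-0.6)and(-0.8,0.6)..(-1,1);
    \draw (1,-1)--(-0.25,0.25)
          ..controls(-0.7,0.7)and(-0.7,-0.7)..(-0.25,-0.25);
    \draw[over] (-0.25,-0.25)--(1,1);
    \draw[->,thin] (1.5,0)--(2.9,0)
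          node[midway,above]{\scriptsize change};
  \end{scope}
  \begin{scope}[xshift=8.8cm]
    \draw (-1,-1)..controls(-0.8,-0.6)and(-0.8,0.6)..(-1,1);
    \draw (1,1)--(-0.25,-0.25)
          ..controls(-0.7,-0.7)and(-0.7,0.7)..(-0.25,0.25);
    \draw[over] (-0.25,0.25)--(1,-1);
    \draw[->,thin] (1.5,0)--(2.9,0)
          node[midway,above]{\scriptsize band};
  \end{scope}
  \begin{scope}[xshift=13.2cm]
    \draw (-1,-1)--(1,1);
    \draw[over] (1,-1)--(-1,1);
  \end{scope}
\end{tikzpicture}
\caption{\label{fig:curl}A double point with a tube beside it. The two
band moves form the tube, and the middle step is a twist.}
\end{figure}

\begin{proof}
In a generic movie of $S$, the double point appears as a crossing
change. Draw the crossing so that both strands point upward, using
arbitrary local orientations if $S$ is non-orientable. Just before the
change, make a band move between the two left-hand legs of the crossing,
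and undo it just afterwards, as in Figure~\ref{fig:curl}. This adds a
tube which respects the orientations of the strands. The crossing that
is changed now belongs to a curl, so the double point is that of a twist
move. Undoing the twist move gives $S'$.
\end{proof}

For embedded surfaces we use a classical fact. A closed connected
surface embedded in $S^4$ with normal Euler number zero bounds a compact
connected $3$-manifold in $S^4$, which can be taken orientable if the
surface is. See \cite{Gluck,GL}, or \cite[Section~3.1]{JMMZ} for a proof
of both cases.

\begin{lemma}\label{lem:solid}
Let $S$ be an embedded knot cobordism from $U$ to $U$ with $\nu(S)=0$.
Then $S$ and $[0,1]\times U$ become isotopic after tubes are added to
each. If $S$ is oriented, the tubes can be taken to respect
orientations.
\end{lemma}

\begin{proof}
The boundary of $S\cap W$ is an unknot in $\partial W$. Complete $W$ to
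$S^4$ with a ball $W'$, and complete $S\cap W$ to a closed surface
$\Sigma$ with a standard disk in $W'$. Let $N$ be a $3$-manifold bounded
by $\Sigma$, as above. A small ball around a point of the added disk
meets $N$ in a standard half-ball. After expanding this ball by an
isotopy that preserves $\Sigma$, we may suppose that it is $W'$.

Now $N\cap W$ is a connected cobordism, relative to the boundary, from
the disk $N\cap\partial W$ to the surface $S\cap W$. Both ends are
non-empty, so it can be built from $1$-handles followed by $2$-handles.
The level surface between the two sets of handles is obtained from
either end by adding tubes, and these respect orientations if $N$ is
oriented. Finally, the disk $N\cap\partial W$, pushed into $W$, is the
standard disk bounded by the unknot, as is $([0,1]\times U)\cap W$.
\end{proof}

\subsection*{Cobordisms from the unknot to itself}

\begin{proposition}\label{prop:unknot}
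A knot cobordism $S$ from $U$ to $U$ acts on $A=I(U)$ as multiplication
by $w(S)$.
\end{proposition}

\begin{proof}
The module $A$ is free over a domain, so non-zero factors can be
cancelled. The assertion therefore holds after any one of the four moves
if and only if it holds before. By Lemma~\ref{lem:curl} and induction,
we may assume that $S$ is embedded, in which case $\nu(S)$ is even.

If $\nu(S)=0$, then Lemma~\ref{lem:solid} reduces the assertion to the
case of the product cobordism, where it is clear. This covers all
oriented surfaces. If $\nu(S)<0$, we sum with copies of $R_+$ until
$\nu=0$. If $\nu(S)>0$, then $\nu(\bar S)<0$ and $\nu(\bar S\circ S)=0$.
The cases already treated give
\[
       w(\bar S)\,I(S)=I(\bar S\circ S)=w(\bar S)\,w(S),
\]
and we cancel $w(\bar S)$.
\end{proof}

\subsection*{General knots}

\begin{proposition}\label{prop:Phi}
There are isomorphisms
\[
   \Phi_K: I(K)\otimes\Frac(\cS)\longrightarrow A\otimes\Frac(\cS),
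\]
one for each knot $K$, such that $\Phi_U$ is the identity and
\begin{equation}\label{eq:Phi}
      \Phi_{K_1}\circ I(S)=w(S)\,\Phi_{K_0}
\end{equation}
for every knot cobordism $S$ from $K_0$ to $K_1$.
\end{proposition}

\begin{proof}
Choose a Seifert surface for $K$ and present it as a disk with $2g$
bands, the bands lying outside $B$. Cutting the bands gives an embedded
oriented cobordism $F$ from $K$ to $U$, of genus $g$. Each of
$\bar F\circ F$ and $F\circ\bar F$ makes $2g$ band moves and then undoes
them, so it is a product cobordism with $2g$ tubes added. By
Lemma~\ref{lem:tube}, each acts as $P^{2g}$. Thus
\[
        \Phi_K=P^{-g}I(F)
\]
is an isomorphism over $\Frac(\cS)$, with inverse $P^{-g}I(\bar F)$. For
$K=U$ we take $F$ to be the product.

Let $F_0$ and $F_1$ be the cobordisms chosen for $K_0$ and $K_1$, of
genus $g_0$ and $g_1$. The composite $F_1\circ S\circ\bar F_0$ runs from
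$U$ to $U$ and has weight $P^{g_0+g_1}w(S)$. By
Proposition~\ref{prop:unknot},
\[
  \Phi_{K_1}\circ I(S)\circ\Phi_{K_0}^{-1}
     =P^{-g_0-g_1}\,I(F_1\circ S\circ\bar F_0)=w(S). \qedhere
\]
\end{proof}

\section{The ideals and the homomorphisms}\label{sec:ideals}

\subsection*{Proof of part (i) of the Theorem}

Let $M(K)\subset A\otimes\Frac(\cS)$ be the image of $I(K)$ under
$\Phi_K$. It is a copy of $I(K)$ modulo torsion. By \eqref{eq:Phi},
every knot cobordism $S$ from $K_0$ to $K_1$ satisfies
\begin{equation}\label{eq:M}
        w(S)\,M(K_0)\subset M(K_1).
\end{equation}

Now let $S$ be the cobordism from $U$ to $K$ used in \eqref{eq:z}. A
fraction $c$ can be written as $a/b$ with $a\,\im I(S)\subset b\,I(K)$
if and only if $c\,\im I(S)\subset I(K)$ holds modulo torsion. Indeed,
$\im I(S)$ is finitely generated, so the torsion discrepancies can be
removed by multiplying $a$ and $b$ by a common non-zero factor. By
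\eqref{eq:Phi}, $\Phi_K$ carries $\im I(S)$ onto $w(S)A$. The definition
\eqref{eq:z} therefore becomes
\begin{equation}\label{eq:zM}
      z(K)=\{\,c\in\Frac(\cS)\mid cA\subset M(K)\,\},
\end{equation}
in which $S$ does not appear.

The inclusion $w(S)z(K_0)\subset z(K_1)$ follows from \eqref{eq:M} and
\eqref{eq:zM}. We have $z(U)=\cS$, so applying the inclusion to $\bar F$
and to $F$ gives
\[
        P^g\cS\subset z(K)\subset P^{-g}\cS.
\]
Thus $z(K)$ is a non-zero fractional ideal. A concordance and its
reverse both have weight $1$, so concordant knots have the same ideal.
\qed

\subsection*{Proof of part (ii) of the Theorem}

In the reduced theory $A=\cS$, so $\znat(K)=M(K)$. By \eqref{eq:Phi},
\begin{equation}\label{eq:image}
        \znat(K)=w(F)^{-1}\im\Inat(F)
\end{equation}
for any knot cobordism $F$ from $K$ to $U$.

Any matrix over a valuation ring can be diagonalized by row and column
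operations, because an entry of least order divides all the others. The
cycles in $C^\natural(K)$ therefore form a free summand, and we can
diagonalize the differential as a map from a complement to the cycles.
Since $\Inat(K)$ has rank $1$ by Proposition~\ref{prop:Phi}, this gives
a splitting of differential modules
\[
       C^\natural(K)=\cS e\oplus C',
\]
where $e$ is a cycle and $C'\otimes\Frac(\cS)$ is acyclic. The class of
$e$ generates $\Inat(K)$ modulo torsion, so $\znat(K)$ is principal.

Take such splittings for two knots $K_1$ and $K_2$. In their tensor
product, every summand other than $\cS(e_1\otimes e_2)$ is acyclic over
$\Frac(\cS)$. By (D), the image of $e_1\otimes e_2$ therefore generates
$\Inat(K_1\csum K_2)$ modulo torsion. Let $F_i$ be an embedded oriented
cobordism from $K_i$ to $U$. By naturality, $\Inat(F_1\csum F_2)$ sends
this generator to $\Inat(F_1)(e_1)\cdot\Inat(F_2)(e_2)$, up to the unit
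arising from (D) for $U\csum U$. Since
$w(F_1\csum F_2)=w(F_1)w(F_2)$, equation \eqref{eq:image} yields
\[
       \znat(K_1\csum K_2)=\znat(K_1)\,\znat(K_2).
\]
So $f_\sigma$ is a homomorphism. The inequalities in (ii) are obtained
by applying $\ord$ to the inclusion in (i). \qed

\subsection*{Examples}

We check that the theorem gives the homomorphisms $f_r$ and $f_*$ of
\cite{KM}. If $\sigma(T_0)=\sigma(T_1)=1+a$ and
$\sigma(T_2)=\sigma(T_3)=1+b$, then
\[
     P=(1+a)(1+b)^{-2}\,b^4,\qquad L=P+(1+a)^{-2}\,a^4 .
\]

For $f_r$, the ring $\cS$ is the Novikov ring of series in non-negative
real powers of $x$ over the field $\F_2(q_1,q_2)$, with $\ord x=1/4$.
One takes $a=q_1x^r$ and $b=q_2x$. Then $\ord P=1$ and $\ord L=r$ for
all $r\in[0,1]$, and (ii) gives $f_r(K)\le\gamma(S)+r\,\delta_+(S)$.

For $f_*$, one gives $\F_2((y))((x))$ the lexicographic valuation with
$\ord x=(1/4,0)$ and $\ord y=(0,1/4)$, and takes $a=y$ and $b=x$. Then
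$\ord P=(1,0)$ and $\ord L=(0,1)$. Crossing changes provide immersed
annuli from $K$ to $U$ and from $U$ to $K$, so (ii) forces the first
coordinate of $f_\sigma(K)$ to vanish. The second coordinate is
$f_*(K)$, and (ii) gives $f_*(K)\le\delta_+(S)$ for an immersed disk $S$
bounded by $K$.

\section{The finger move as a consequence}

The proof of Theorem~\ref{thm:main} is complete, and no finger move has
appeared in it. We end by deducing the finger-move formula of
\cite{KM-BN} from Proposition~\ref{prop:unknot}. For this we need one
more property of dots from \cite{KM-BN}: reversing the local orientation
changes the dot operator $\Lambda$ to $\Lambda+P$. We also use the
excision isomorphism (B) for links in a general $3$-manifold.

\begin{proposition}
Let $\sigma$ be any base change, let $(X,S)$ be any immersed cobordism
of pairs, and let $S^*$ be obtained from $S$ by a finger move disjoint
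from $\omega$. Then $I(X,S^*)_\omega=L\,I(X,S)_\omega$.
\end{proposition}

\begin{proof}
The move replaces the standard pair of disks $D$ in a $4$-ball by a pair
$D^*$ which meet in two points. As in the derivation of \eqref{eq:neck},
it is enough to show that the element
\[
       v=\Isharp(D^*)+L\,\Isharp(D)\in\Isharp(U_2)
\]
is zero. Such a relation survives base change, so we may take $\cS=\cR$.

Orient the two disks in any way; this does not affect $v$. Let $m$ be an
oriented band move from $U_2$ to $U$. Then $m\circ D$ is an embedded
disk, and $m\circ D^*$ is a disk with one double point of each sign.
Each is the composite of a standard disk with an annulus from $U$ to
$U$, so Proposition~\ref{prop:unknot} gives $\Isharp(m)v=0$. The
composite $\bar m\circ m$ is the product cobordism of $U_2$ with a tube
joining its two components. By \eqref{eq:neck},
\[
        (\Lambda_1+\Lambda_2+P)\,v=0,
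\]
where $\Lambda_i$ is the dot operator on the $i$th component. If we
reverse the orientation of the second disk, the same argument gives
$(\Lambda_1+\Lambda_2)\,v=0$. Hence $Pv=0$, and since $\Isharp(U_2)$ is
a free $\cR$-module, $v=0$.
\end{proof}

Together with (C) and \eqref{eq:neck}, this supplies the formula for
each of the moves considered in \cite{KM}. So the further results drawn
there from those formulae, concerning general $4$-manifolds, base changes
with $\sigma(P)=0$, and the unknotting number, do not depend on the
gluing theorem for finger moves either.

\end{document}
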